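\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{defn}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{corol}[equation]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\At}{\mathcal{A}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Df}{\mathcal{D}}
\newcommand{\Eg}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newenvironment{pf}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\title{Spectral stability of higher order elliptic operators with
H\"older continuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:}
Burenkov and Lamberti proved that the eigenvalues of an elliptic operator of
order $2m$ with Lipschitz coefficients are Lipschitz functions of the open set,
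with respect to the atlas distance between open sets in $\R^N$ with continuous
boundaries. We show that H\"older continuous coefficients suffice. For Dirichlet
boundary conditions, and for Neumann boundary conditions in the plane, every
exponent $\gamma>0$ is allowed. For Neumann boundary conditions and $N\ge3$ the
estimate holds if $\gamma>(N-1)/(2N)$. This threshold is sharp: for all $m\ge2$
and $N\ge3$ the estimate fails below it.

\section{Introduction}

Let $N\ge2$, $m\ge1$, and let $\Omega$ be a bounded open set in $\R^N$. This
paper concerns the eigenvalues
$\lambda_1[\Omega]\le\lambda_2[\Omega]\le\dots$ of the symmetric uniformly
elliptic operator
\begin{equation}\label{op}
Hu=(-1)^m\sum_{|\alpha|=|\beta|=m}D^\alpha\bigl(A_{\alpha\beta}(x)D^\beta u\bigr)
\end{equation}
on $\Omega$, with Dirichlet or Neumann boundary conditions.

We let $\Omega$ vary in the class $C(\At)$ of open sets which are subgraphs of
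continuous functions in the charts of a fixed atlas $\At$. No modulus of
continuity is prescribed. The atlas distance $d_\At$ is the uniform distance
between these functions. The main theorem of Burenkov and Lamberti
\cite[Theorems 5.12 and 6.25]{bl} states that, if the $A_{\alpha\beta}$ are
Lipschitz continuous and $d_\At(\Omega_1,\Omega_2)<\epsilon_n$, then for both
boundary conditions
\begin{equation}\label{old}
|\lambda_n[\Omega_1]-\lambda_n[\Omega_2]|\le c_n\,d_\At(\Omega_1,\Omega_2).
\end{equation}
Their proof pushes one open set into the other by a diffeomorphism taken from
Burenkov and Davies \cite{bd}. This displaces the coefficients, and for
coefficients of class $C^{0,\gamma}$ the argument gives only $d_\At^{\gamma}$
on the right-hand side.

Estimates for systems were later obtained by Buoso and Lamberti \cite{bul} and
Buoso \cite{buo}. For second order Dirichlet problems, Savar\'e and Schimperna
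\cite{ss} estimated the variation of solutions when the coefficients are
Lipschitz, and Stepin and Tsylin \cite{st} considered continuous boundaries on
manifolds. The estimates in \cite{ab,bbl,bl2} involve a power of the measure of
the symmetric difference. They admit rough coefficients, but require more regular
open sets and higher summability of solutions or eigenfunctions. As regards
H\"older coefficients, the closest result known to us is the Rellich estimate of
Kenig and Shen \cite{ks} for second order systems in Lipschitz domains, which may
be viewed as an infinitesimal form of (\ref{old}). Its constant depends on the
Lipschitz character of the domain, over which there is no control in $C(\At)$.

Set
$$
\gamma_N=\frac{N-1}{2N}.
$$
Our first main result, Theorem \ref{main}, is the estimate
\begin{equation}\label{new}
\left|\frac1{1+\lambda_n[\Omega_1]}-\frac1{1+\lambda_n[\Omega_2]}\right|
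\le c\,d_\At(\Omega_1,\Omega_2)
\end{equation}
for all $n$ and all $\Omega_1,\Omega_2\in C(\At)$, with $c$ independent of $n$.
It holds for coefficients of class $C^{0,\gamma}$ in each of the following cases:
\begin{itemize}
\item[(I)] Dirichlet boundary conditions, $N\ge2$, $\gamma>0$;
\item[(II)] Neumann boundary conditions, $N=2$, $\gamma>0$;
\item[(III)] Neumann boundary conditions, $N\ge3$, $\gamma>\gamma_N$.
\end{itemize}
It implies (\ref{old}), and it extends to these cases the estimate of \cite{bl}
via the lower Hausdorff-Pompeiu deviation (Corollary \ref{haus}).

Our second main result, Theorem \ref{sharp}, shows that the restriction in (III)
is needed. For all $m\ge2$ and $N\ge3$ there is an operator, with coefficients
in $C^{0,\gamma}$ for every $\gamma<\gamma_N$, whose Neumann eigenvalues violate
(\ref{old}). Thus for $m\ge2$ the validity of (\ref{old}) is decided for both
boundary conditions, all dimensions and all H\"older exponents, apart from the
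endpoint $\gamma=\gamma_N$ in (III). We do not settle this endpoint, nor do we
determine the optimal exponent in (III) when $m=1$.

The proof of (\ref{new}) compares the energy lost on lowering the boundary by
$\tau$ with that lost on lowering it by $2\tau$. The error in this comparison is
averaged over many positions of the boundary, and the average is controlled by
Bessel's inequality. In the Dirichlet case a cube carries only boundedly many
relevant degrees of freedom at each scale. In the Neumann case it may carry
arbitrarily many, and we count those of the coefficients instead. This count
produces $\gamma_N$.

Several tools are borrowed. We use the exponential weights of Davies \cite{da},
the dyadic argument of Rademacher and Menshov, and the classical stress functions
of plate theory. The use of averages over cubes to obtain exponential decay is
familiar from Ba{\l}aban \cite{ba} and M{\aa}lqvist and Peterseim \cite{mp}. The
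counterexample contains a linear analogue of the universal linkages of Kempe; see
\cite{km}, and \cite{abel} for linkages without crossings.

Section \ref{s2} fixes the notation. In Section \ref{s3} we introduce a model
problem on a subgraph, which is treated in Sections \ref{s4} and \ref{s5} for
the two boundary conditions. Estimate (\ref{new}) is proved in Section \ref{s6},
and the counterexample is constructed in Section \ref{s7}.

\section{Preliminaries and notation}\label{s2}

All functions are real. We write $x=(\bar x,x_N)$,
$\nabla^mu=(D^\alpha u)_{|\alpha|=m}$ and $Ju=(D^\alpha u)_{|\alpha|\le m}$. The
norm and scalar product of $L^2$ are $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$, and $W^{m,2}$ is normed by $\|Ju\|$. By
$O(\epsilon)$ we mean a quantity of norm at most $C\epsilon$. For an open set $V$
we put $V_\rho=\{x\in V:\dist(x,\partial V)>\rho\}$. The following notions are
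those of \cite{bl}.

\begin{defn}
An atlas $\At$ consists of a number $\rho>0$, integers $s'\le s$, bounded open
cuboids $V_1,\dots,V_s$ and rotations $r_j$ with
$r_j(V_j)=W_j\times(a_j,b_j)$. An open set $\Omega$ belongs to $C(\At)$ if it is
covered by the sets $(V_j)_\rho$, meets each of them, contains $V_j$ for $j>s'$,
and for $j\le s'$ satisfies
$$
r_j(\Omega\cap V_j)=\{x:\ \bar x\in W_j,\ a_j<x_N<g_j(\bar x)\}
$$
with a continuous $g_j:\overline W_j\to[a_j+\rho,b_j-\rho]$. If $\Omega_i$ is
described by the functions $g_{ij}$, then
$d_\At(\Omega_1,\Omega_2)=\max_j\sup|g_{1j}-g_{2j}|$.
\end{defn}

We assume that the matrix $A=(A_{\alpha\beta})$ is symmetric and that, for some
$\theta,L>0$ and $0<\gamma\le1$,
\begin{equation}\label{hyp}
A(x)\xi\cdot\xi\ge\theta|\xi|^2,\qquad |A(x)|\le L,\qquad
|A(x)-A(y)|\le L|x-y|^\gamma
\end{equation}
for all $\xi$ and all $x,y\in\bigcup_jV_j$. The operator $H_\Omega$ is associated
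with the form $Q_\Omega(u,v)=\int_\Omega A\nabla^mu\cdot\nabla^mv$ on
$W^{m,2}_0(\Omega)$ (Dirichlet) or on $W^{m,2}(\Omega)$ (Neumann). By
\cite[Sections 2 and 3]{bl}, for $\Omega\in C(\At)$ the resolvent
$R_\Omega=(H_\Omega+1)^{-1}$ is compact, and
\begin{equation}\label{known}
\|Ju\|\le C(\|u\|+\|\nabla^mu\|)\ \ \mbox{on }W^{m,2}(\Omega),\qquad
\lambda_n[\Omega]\le C_n,
\end{equation}
with $C$ and $C_n$ independent of $\Omega$. In particular (\ref{new}) implies
(\ref{old}).

\section{The case of subgraphs}\label{s3}

In Sections \ref{s3}--\ref{s5} we assume that $0<\gamma<1/2$. Let $g$ be
continuous on $\R^{N-1}$, and set
$$
\Ob_t=\{x:\ x_N<g(\bar x)-t\},\qquad U_tX(x)=X(x+te_N).
$$
Let $\Hs$ be the space of fields $X=(X_\alpha)_{|\alpha|\le m}$ with
$X_\alpha\in L^2(\R^N)^q$. We consider two families of closed subspaces of $\Hs$.
\begin{itemize}
\item[(D)] $Z_t=\{Jv:\ v\in\mathcal V_t\}$, where
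$\mathcal V_t=W^{m,2}_0(\Ob_t)^q$ and functions are extended by zero.
\item[(N)] $q=1$, $\mathcal V_t=W^{m,2}(\Ob_t)$, and $Z_t$ consists of the fields
$z$ which vanish outside $\Ob_t$ and satisfy $\int_{\Ob_t}z\cdot Jv=0$ for all
$v\in\mathcal V_t$.
\end{itemize}
In both cases $Z_t$ decreases as $t$ increases, and $U_tZ_s=Z_{s+t}$.

Let $B$ be a symmetric matrix field with $\|B\|_{C^{0,\gamma}(\R^N)}\le L_0$. We
assume that $\langle BX,X\rangle\ge L_0^{-1}\|X\|^2$ for all
$X\in JW^{m,2}(\R^N)^q$ in case (D), and for all $X\in\Hs$ in case (N). Let
$F,F'\in\Hs$ be such that $F,F',\partial_NF,\partial_NF'$ have norm at most
$L_0$. Constants will depend only on $N,m,q,\gamma,L_0$, and never on $g$.

Put $B_t=U_tB$, and define $z^t_s\in Z_s$ by
\begin{equation}\label{model}
B_t(z^t_s+U_tF)+U_tF'\perp Z_s .
\end{equation}
Uniqueness and coercivity give
\begin{equation}\label{basic}
U_hz^t_s=z^{t+h}_{s+h},\qquad \|z^t_s\|\le C,\qquad
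\|z^t_s-z^{t'}_s\|\le C|t-t'|^\gamma .
\end{equation}
We write $z=z^0_0$. Our goal is the estimate
\begin{equation}\label{goal}
\dist(z,Z_\tau)\le C\tau^{1/2},\qquad\tau>0.
\end{equation}
The next lemma reduces it to a bound for
$$
\Delta(\tau)=\dist(z_0^{-\tau}-z,Z_\tau).
$$

\begin{lem}\label{doubling}
We have $\|U_tz-z\|\le C|t|^\gamma$ for all $t$. If
$\Delta(\tau)\le C\tau^\kappa$ for some $\kappa>1/2$ and all small $\tau$, then
(\ref{goal}) holds.
\end{lem}

\begin{pf}
Let $\|X\|_t^2=\langle B_tX,X\rangle$. For $s'\ge s$, the field $z^t_{s'}$ is
the projection of $z^t_s$ onto $Z_{s'}$ with respect to $\|\cdot\|_t$. Let
$E(\tau)$ be the $\|\cdot\|_0$-distance from $z$ to $Z_\tau$, and let
$E'(\tau)$ be the $\|\cdot\|_{-\tau}$-distance from $z_0^{-\tau}$ to $Z_\tau$. By
Pythagoras' theorem and (\ref{basic}),
$$
E(2\tau)^2=\|z-z^0_\tau\|_0^2+\|z^0_\tau-z^0_{2\tau}\|_0^2=E(\tau)^2+E'(\tau)^2 .
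$$
The triangle inequality gives
$E(\tau)\le(1+C\tau^\gamma)E'(\tau)+C\Delta(\tau)$. Hence
$\sqrt2E(\tau)\le(1+C\tau^\gamma)E(2\tau)+C\Delta(\tau)$, so that
$e(\tau)=\tau^{-1/2}E(\tau)$ satisfies
$$
e(\tau)\le(1+C\tau^\gamma)e(2\tau)+C\tau^{-1/2}\Delta(\tau).
$$
Since $e\le C$ on $[1,\infty)$, iteration yields
$$
e(\tau)\le C+C\sum_{i\ge0,\ 2^i\tau\le1}(2^i\tau)^{-1/2}\Delta(2^i\tau).
$$
This proves the second assertion. By (\ref{basic}) we always have
$\Delta(\tau)\le C\tau^\gamma$, and therefore $E(\tau)\le C\tau^\gamma$. The
first assertion follows from $U_tz-z=(z^t_t-z^0_t)+(z^0_t-z)$ for $t>0$.
\end{pf}

To estimate $\Delta$ we add to the energy a term which localizes the solutions at
a given scale $0<\ell\le1$. By an $\ell$-cube we mean a cube of the grid
$\ell\mathbb Z^N$. In case (D) let $M=B$, let $S_\ell$ replace a function by its
mean on each $\ell$-cube, and take integrals over $\R^N$. In case (N) let
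$M=B^{-1}$, take integrals over $\Ob_t$, and let
$$
S_\ell f(x)=\int_0^1\varphi(s)f(x-\ell se_N)\,ds,
$$
where $\varphi\in C_c^\infty(0,1)$ is a fixed function with integral $1$. Set
$$
J_\ell v=(\ell^{|\alpha|-m}D^\alpha v)_{|\alpha|\le m},\qquad
\Gamma_\ell X=(\ell^{|\alpha|-m}S_\ell X_\alpha)_{|\alpha|<m}\ \ (\ell<1),
\qquad\Gamma_1=0,
$$
$$
a_\ell(v,w)=\int MJv\cdot Jw+\int\Gamma_\ell Jv\cdot\Gamma_\ell Jw,
\qquad v,w\in\mathcal V_t .
$$
We call a linear operator $T$ {\it $\ell$-local} if
$\|1_ET1_{E'}\|\le Ce^{-c\dist(E,E')/\ell}$ for all measurable sets $E,E'$.

\begin{lem}\label{decay}
The form $a_\ell(v,v)$ is comparable to $\|J_\ell v\|^2$. If
$v\in\mathcal V_t$ solves $a_\ell(v,w)=\int X\cdot J_\ell w$ for all
$w\in\mathcal V_t$, then the map $X\mapsto J_\ell v$ is $\ell$-local. The
constants do not depend on $t$ or $\ell$.
\end{lem}

\begin{pf}
The first claim follows from $\|f-S_\ell f\|\le C\ell\|\nabla f\|$, applied to
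$f=D^\alpha v$ for $|\alpha|=m-1,\dots,0$ in turn.

Let $X$ vanish outside $E'$. Choose a bounded smooth $\psi$ with $\psi=0$ on
$E'$, $\psi\ge\dist(E,E')/\ell-2$ on $E$, and
$|\nabla^k\psi|\le C\ell^{-k}$ for $1\le k\le m$. For $0<\epsilon\le1$ we have
$\|e^{\mp\epsilon\psi}S_\ell e^{\pm\epsilon\psi}-S_\ell\|\le C\epsilon$.
Together with Leibniz' rule this gives
$$
|a_\ell(e^{-\epsilon\psi}w,e^{\epsilon\psi}w)-a_\ell(w,w)|
\le C\epsilon\|J_\ell w\|^2 .
$$
Take $w=e^{\epsilon\psi}v$ and test the equation with $e^{\epsilon\psi}w$. For a
small fixed $\epsilon$ we obtain $\|J_\ell w\|\le C\|X\|$, hence
$\|e^{\epsilon\psi}J_\ell v\|\le C\|X\|$.
\end{pf}

Let $T$ be $\ell$-local and $K\ge2$. Splitting $X$ over the $\ell$-cubes and
applying Schur's test, we find $C_0$ such that
\begin{equation}\label{trunc}
\sum_Q\|T(X-1_{Q^*}X)\|^2_{L^2(2Q)}\le K^{-2}\|X\|^2 .
\end{equation}
Here $Q$ runs over the $\ell$-cubes, $2Q$ is the concentric double of $Q$, and
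$Q^*$ is any measurable set containing the $C_0\ell\log K$-neighbourhood of $Q$.

\section{Estimates for Dirichlet boundary conditions}\label{s4}

In this section we are in case (D). Let $\tau$ be small, let $K$ be the power of
$2$ with $\tau^\gamma/2<K\tau\le\tau^\gamma$, and put $\Lambda=1+\log_2K$. For a
sequence $f=(f_j)_{j=0}^K$ in a Hilbert space we set
$$
[f]^2=\|f_0\|^2+\sum_I\|\delta_If\|^2 ,
$$
where $I=[a,b]$ runs over the dyadic subintervals of $[0,K]$ of length at least
$1$, and $\delta_If=f_b-f_a$. Each $[0,j]$ is a non-overlapping union of at most
$\Lambda$ such intervals. We thus have
\begin{equation}\label{rm}
\max_j\|f_j\|^2\le2\Lambda[f]^2,\qquad
\sum_{j<K}\|f_{j+1}-f_j\|^2\le[f]^2\le CK\max_j\|f_j\|^2 .
\end{equation}

\begin{lem}\label{nest}
If $\Pi_j$ are the orthogonal projections onto a decreasing sequence of closed
subspaces, then $[(\Pi_jf_j)]\le C\Lambda[f]$.
\end{lem}

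\begin{pf}
We have $\delta_I(\Pi f)=\Pi_b\delta_If+(\delta_I\Pi)f_a$. By (\ref{rm}),
$$
\|(\delta_I\Pi)f_a\|^2\le2\Lambda\Bigl(\|(\delta_I\Pi)f_0\|^2
+\sum_{I'}\|(\delta_I\Pi)\delta_{I'}f\|^2\Bigr).
$$
Now sum over $I$. Bessel's inequality, applied to the intervals of each length,
gives $\sum_I\|(\delta_I\Pi)y\|^2\le\Lambda\|y\|^2$ for every $y$.
\end{pf}

Define $P_jX\in Z_{j\tau}$ by $BP_jX-X\perp Z_{j\tau}$. Multiplication by
translates of $B$ does not respect the norm $[\,\cdot\,]$, so we need a larger
class of sequences.

\begin{defn}
A sequence $(G_j)_{j=0}^K$ in $\Hs$ is $k$-regular if
$G_j=c_j\cdot X_j:=\sum_\nu c^\nu_jX^\nu_j$, where $\nu$ runs over a countable
set, the $X^\nu$ are sequences in $\Hs$, the $c^\nu_j$ are scalar functions, and
$$
\sum_\nu[X^\nu]^2\le\Lambda^k,\qquad|c_j(x)|\le1,\qquad
|c_j(x)-c_j(y)|\le K^k|x-y|^\gamma .
$$
Here $|c_j|^2=\sum_\nu|c^\nu_j|^2$. A sequence is regular if it is $k$-regular
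with $k$ depending only on $N,m,q,\gamma,L_0$.
\end{defn}

No relation between the $c_j$ for different $j$ is required. Concatenating
representations shows that a sum of $C\Lambda$ regular sequences is regular. By
(\ref{rm}), any sequence with $G_j=O(\Lambda^C/K)$ is regular. Finally, if
$(G_j)$ is regular and the matrix fields $b_j$ are bounded by $C$ and have
H\"older constants at most $CK$, then $(b_jG_j)$ is regular, because the entries
of $b_j$ can be absorbed into $c_j$.

\begin{lem}\label{stable}
If $(G_j)$ is regular, then so is $(P_jG_j)$, and
$$
\sum_{j<K}\dist(P_jG_j,Z_{(j+1)\tau})^2\le\Lambda^C .
$$
\end{lem}

\begin{pf}
Let $G_j=c_j\cdot X_j$ be $k$-regular. For dyadic $\ell\le1$ we write
$P^\ell_jX=Jv$ if $v\in\mathcal V_{j\tau}$ solves
$a_\ell(v,w)=\langle X,Jw\rangle$ for all $w\in\mathcal V_{j\tau}$. We write
$T^\ell_jX=Jv$ if the right-hand side is $\langle X,J_\ell w\rangle$ instead.
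Both operators are $\ell$-local by Lemma \ref{decay}. For fixed $X$ the solutions
are the $a_\ell$-orthogonal projections of one function onto decreasing
subspaces. So Lemma \ref{nest} gives, for any sequence $f$ in $\Hs$,
\begin{equation}\label{varb}
[(P^\ell_jf_j)]+[(T^\ell_jf_j)]\le C\Lambda[f].
\end{equation}

Let $Jv=P^{\ell/2}_jG_j$. Since $S_\ell$ and $S_{\ell/2}$ are orthogonal
projections, we can write
$a_{\ell/2}(v,w)-a_\ell(v,w)=\langle f^\ell_j,J_\ell w\rangle$, where $f^\ell_j$
is constant on each $\ell/2$-cube and
$\|f^\ell_j\|_{L^2(Q)}\le C\|J_{\ell/2}v\|_{L^2(Q)}$ for each $\ell$-cube $Q$.
Then $(P^\ell_j-P^{\ell/2}_j)G_j=T^\ell_jf^\ell_j$. By Lemma \ref{decay}, Schur's
test, and (\ref{rm}) applied at each point $x$,
\begin{equation}\label{env}
\sum_Q\max_j\|f^\ell_j\|^2_{L^2(Q)}\le C\bigl\|\max_j|G_j|\bigr\|^2\le\Lambda^C .
\end{equation}
Let $\ell_0$ be the largest dyadic number with $\ell_0^\gamma\le K^{-k-1}$. As
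$P_j=P^1_j$,
\begin{equation}\label{split}
P_jG_j=P^{\ell_0}_jG_j+\sum_{\ell_0<\ell\le1}T^\ell_jf^\ell_j .
\end{equation}
There are at most $C\Lambda$ terms. For each of them we shall find fields
$Y_{ij}\in Z_{i\tau}$, with $Y_{jj}$ equal to that term, and a regular
representation $(\tilde c,\tilde X)$ such that
\begin{equation}\label{rep}
Y_{ij}=\tilde c_j\cdot\tilde X_i+O(\Lambda^C/K),\qquad0\le i,j\le K .
\end{equation}
This suffices. Indeed, $(Y_{jj})$ is then regular, and comparison with
$Y_{j+1,j}$ gives
$\dist(Y_{jj},Z_{(j+1)\tau})\le\|\tilde X_j-\tilde X_{j+1}\|+\Lambda^C/K$. These
bounds are square summed by (\ref{rm}).

{\it The first term of (\ref{split}).} Take
$Y_{ij}=P^{\ell_0}_i(c_j\cdot X_i)$, $\tilde c=c$ and
$\tilde X^\nu_i=P^{\ell_0}_iX^\nu_i$. This representation is regular by
(\ref{varb}). On an $\ell_0$-cube with centre $y$,
$$
Y_{ij}-c_j\cdot\tilde X_i
=P^{\ell_0}_i\bigl((c_j-c_j(y))\cdot X_i\bigr)-(c_j-c_j(y))\cdot\tilde X_i .
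$$
By locality and Schur's test, the norm of the left-hand side over $\R^N$ is at
most $CK^k\ell_0^\gamma\|X_i\|\le\Lambda^C/K$.

{\it The other terms.} Take $Y_{ij}=T^\ell_if^\ell_j$. Let $\chi_Q\ge0$ be a
partition of unity subordinate to the cubes $2Q$, with
$|\nabla\chi_Q|\le C/\ell$. Choose $Q^*$ in (\ref{trunc}) to be the smallest
admissible union of $\ell$-cubes. Then
$$
Y_{ij}=\sum_Q\chi_QT^\ell_i(1_{Q^*}f^\ell_j)+O(\Lambda^C/K).
$$
The fields supported in $Q^*$ and constant on $\ell/2$-cubes form a space of
dimension at most $C\Lambda^N$. Let $e$ run over an orthonormal basis of it. Put
$\mu_Q=\max_j\|f^\ell_j\|_{L^2(Q^*)}$ and, when $\mu_Q\ne0$,
$$
\tilde c^{\,Q,e}_j=\mu_Q^{-1}\langle f^\ell_j,e\rangle\chi_Q,\qquad
\tilde X^{Q,e}_i=\mu_QT^\ell_ie .
$$
Then (\ref{rep}) holds, $|\tilde c_j|\le1$, and the H\"older constant of
$\tilde c_j$ is at most $C\ell^{-\gamma}\le CK^{k+1}$. By (\ref{varb}) and
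(\ref{env}),
$\sum[\tilde X^{Q,e}]^2\le C\Lambda^{N+2}\sum\mu_Q^2\le\Lambda^C$.
\end{pf}

\begin{thm}\label{modelD}
In case (D), estimate (\ref{goal}) holds for every $0<\gamma<1/2$.
\end{thm}

\begin{pf}
Put
$$
z_j=z^{j\tau}_{j\tau},\quad y_j=z^{(j-1)\tau}_{j\tau}-z_j,\quad
b_j=B-B_{j\tau},\quad F_j=U_{j\tau}F,\quad F'_j=U_{j\tau}F' .
$$
By (\ref{basic}), $\Delta(\tau)=\dist(y_j,Z_{(j+1)\tau})$ for every $j$. Equation
(\ref{model}) gives
\begin{align*}
z_j&=P_jb_jz_j-P_j(B_{j\tau}F_j+F'_j),\\
y_j&=P_jb_{j-1}y_j+P_j(b_{j-1}-b_j)(z_j+F_j)+O(\tau).
\end{align*}
Since $K\tau\le1$ and $\|F_i-F_j\|\le C|i-j|\tau$, we have $[(F_j)]\le C$, and
likewise $[(F'_j)]\le C$. Moreover $|b_j|\le C\tau^{\gamma^2}$ for $-1\le j\le K$.
Iterating either equation $\lceil\gamma^{-2}\rceil$ times therefore leaves a
remainder $O(\tau)$.

The first equation and Lemma \ref{stable} now show that $(z_j)$ is regular. The
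fields $\tau^{-\gamma}(b_{j-1}-b_j)$ are bounded, with H\"older constants
$C\tau^{-\gamma}\le CK$. Hence the second equation shows that
$y_j=\tau^\gamma P_jG_j+O(\tau)$ with a regular sequence $(G_j)$. One more
application of Lemma \ref{stable} gives
$$
K\Delta(\tau)^2\le\tau^{2\gamma}\Lambda^C+CK\tau^2 .
$$
Thus $\Delta(\tau)^2\le C\tau^{1+\gamma}|\log\tau|^C$, and Lemma \ref{doubling}
applies.
\end{pf}

\section{Estimates for Neumann boundary conditions}\label{s5}

In this section we are in case (N), with $N\ge3$ and $\gamma_N<\gamma<1/2$.

\begin{lem}\label{stress}
For each $0<\ell\le1$ there are $\ell$-local operators $T_t$ on $\Hs$, $t\in\R$,
with the following properties for all $X\in\Hs$:
\begin{itemize}
\item[(i)] $X-BT_tX\perp Z_t$;
\item[(ii)] $T_tX+\Gamma_\ell^*\pi\in Z_t$ for some $\pi$ with
$\|\pi\|\le C\|X\|$, the adjoint being taken in $L^2(\R^N)$;
\item[(iii)] $\sum_j\|(T_{(j-1)h}-T_{(j+1)h})X\|^2\le C\|X\|^2$ for all $h>0$.
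\end{itemize}
\end{lem}

\begin{pf}
Let $v\in\mathcal V_t$ solve $a_\ell(v,w)=\int_{\Ob_t}B^{-1}X\cdot Jw$ for all
$w\in\mathcal V_t$. Set $T_tX=\sigma=B^{-1}(X-Jv)$ and $\pi=-\Gamma_\ell Jv$ on
$\Ob_t$, and extend both by zero. Then (i) is clear, and locality follows from
Lemma \ref{decay}. The pair $(\sigma,\pi)$ lies in the space $Y_t$ of pairs which
vanish outside $\Ob_t$ and satisfy
$$
\int_{\Ob_t}(\sigma\cdot Jw+\pi\cdot\Gamma_\ell Jw)=0,\qquad w\in\mathcal V_t .
$$
The value $S_\ell f(x)$ involves only points below $x$. Hence $\Gamma_\ell^*\pi$
vanishes outside $\Ob_t$, which gives (ii), and $Y_t$ decreases as $t$ increases.
For $(\sigma',\pi')\in Y_t$ we have
$\langle B\sigma,\sigma'\rangle+\langle\pi,\pi'\rangle=\langle X,\sigma'\rangle$.
So $(\sigma,\pi)$ is the projection of $(B^{-1}X,0)$ onto $Y_t$ for a scalar
product independent of $t$, and (iii) follows from Bessel's inequality.
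\end{pf}

Set $G=z+F$. By Lemma \ref{doubling}, $\|U_tG-G\|\le C|t|^\gamma$. We shall use
the seminorm
$$
\Eg_h(X)=\dist(X,BZ_h+Z_0^\perp),
$$
which is non-decreasing in $h$ and at most $\|X\|$.

\begin{lem}\label{count}
There are $\gamma'<\gamma$ and $\kappa\in(1/2,1)$ with the following property.
If $0<\delta\le r\le h\le1$, and $b$ is a bounded matrix field whose Fourier
transform is supported in
\begin{equation}\label{spec}
\{\xi:\ |\bar\xi|\le2/\delta,\ \ 1/(2r)\le|\xi_N|\le2/r\},
\end{equation}
then $\Eg_h(bG)\le C\|b\|_\infty\,\delta^{-\gamma'}h^\kappa$.
\end{lem}

\begin{pf}
Let $\|b\|_\infty=1$ and $\mu=h^N\delta^{1-N}$. We claim that for every small
$\epsilon>0$
\begin{equation}\label{claim}
\Eg_h(bG)\le C_\epsilon\delta^{-N\epsilon}\mu^{\gamma/(N-1)}
=C_\epsilon\delta^{-\gamma-N\epsilon}h^{\gamma N/(N-1)} .
\end{equation}
Since also $\Eg_h(bG)\le C$, the right-hand side may be raised to any power
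$\vartheta\in(0,1)$. We have $1/2<\gamma N/(N-1)<1$. So the lemma follows on
choosing first $\vartheta$ close to $1$ and then $\epsilon$ small.

In proving (\ref{claim}) we may assume that $\mu<1$. As $\mu\ge h$, there is an
integer $K\ge2$ with $\mu^{1/2}\le Kh\le2\mu^{1/2}$. Note that $K\le2/\delta$.

{\it Step 1.} Let $\ell=r^{1-\epsilon}$, fix an integer $p\ge(m+1)/\epsilon$, and
set $\Df=(U_{r/p}-I)^p$. This is a linear combination of translations $U_s$ with
$0\le s\le h$. Since $\varphi$ is smooth,
\begin{equation}\label{kill}
\|\Df\,\Gamma_\ell^*\|\le C\ell^{-m}(r/\ell)^p\le Cr .
\end{equation}
The symbol of $\Df$ is a smooth function of $r\xi_N$ with no zeros in
$1/4\le r|\xi_N|\le4$. Hence $b=\Df\tilde b$, where $\|\tilde b\|_\infty\le C$
and the Fourier transform of $\tilde b$ is supported in (\ref{spec}).

Let $0\le j<K$, $t=jh$, $X_j=(U_t\tilde b)G$ and $\sigma^\pm=T_{t\pm h}X_j$. By
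the H\"older continuity of the translates of $G$ and of $B$,
\begin{align*}
U_t(bG)&=\Df X_j+O((Kh)^\gamma)\\
&=\Df(X_j-B\sigma^-)+\Df\bigl(B(\sigma^--\sigma^+)\bigr)+B_t\Df\sigma^+
+O((Kh)^\gamma).
\end{align*}
The first term of the last line is in $Z_t^\perp$ by Lemma \ref{stress}(i). By
Lemma \ref{stress}(ii) and (\ref{kill}), $\Df\sigma^+$ is within $Cr$ of
$Z_{t+h}$. Applying $U_{-t}$ we obtain, for every $0\le j<K$,
\begin{equation}\label{each}
\Eg_h(bG)\le C\|\Theta_jX_j\|+C\mu^{\gamma/2},\qquad
\Theta_j=T_{(j-1)h}-T_{(j+1)h}.
\end{equation}

{\it Step 2.} We estimate $\sum_j\|\Theta_jX_j\|^2$. Tile $\R^N$ by boxes $I$ of
size $\delta\times\dots\times\delta\times r$. Expand $U_{jh}\tilde b$ in a Taylor
series at the centre of each $I$, in coordinates which make $I$ a unit cube. By
Bernstein's inequality the coefficient of index $\alpha$ is at most
$C2^{|\alpha|}/\alpha!$, and these bounds are summable. Treating each monomial
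and each matrix entry separately, we may therefore assume that
$$
X_j=\sum_Ic_{j,I}G_I,\qquad|c_{j,I}|\le1,\qquad|G_I|\le1_I|G|,
$$
where the $c_{j,I}$ are numbers and the $G_I$ do not depend on $j$.

In (\ref{trunc}) let $Q^*$ be the smallest admissible union of boxes. It contains
at most $C(\ell\log K)^Nr^{-1}\delta^{1-N}$ of them, and each box lies in at most
$C(\log K)^N$ sets $Q^*$. By (\ref{trunc}) and the Cauchy-Schwarz inequality,
\begin{align*}
\|\Theta_jX_j\|^2
&\le2\sum_Q\Bigl\|\sum_{I\subset Q^*}c_{j,I}\Theta_jG_I\Bigr\|^2+CK^{-2}\\
&\le C(\log K)^{2N}\frac{\ell^N}{r\delta^{N-1}}\sum_I\|\Theta_jG_I\|^2+CK^{-2}.
\end{align*}
We sum over $j$ and use Lemma \ref{stress}(iii) and $\sum_I\|G_I\|^2\le C$. This
gives
$$
\frac1K\sum_{j<K}\|\Theta_jX_j\|^2
\le\frac CK\,\delta^{-2N\epsilon}\Bigl(\frac h\delta\Bigr)^{N-1}
\le C\delta^{-2N\epsilon}\mu^{1/2}.
$$
By (\ref{each}), $\Eg_h(bG)\le C\delta^{-N\epsilon}\mu^{1/4}+C\mu^{\gamma/2}$.
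Since $1/4\ge\gamma/2\ge\gamma/(N-1)$, this proves (\ref{claim}).
\end{pf}

\begin{thm}\label{modelN}
In case (N), estimate (\ref{goal}) holds if $N\ge3$ and $\gamma_N<\gamma<1/2$.
\end{thm}

\begin{pf}
Let $\tau\le1$, $y=z_0^{-\tau}-z$ and $X=(B_{-\tau}-B)G$. By (\ref{model}) and
(\ref{basic}), $By+X+O(\tau^{2\gamma})\perp Z_0$. If $X=Bw+w'+e$ with
$w\in Z_\tau$ and $w'\in Z_0^\perp$, testing with $y+w\in Z_0$ gives
$\|y+w\|\le C\|e\|+C\tau^{2\gamma}$. Hence
$$
\Delta(\tau)\le C\Eg_\tau(X)+C\tau^{2\gamma}.
$$
A Littlewood-Paley decomposition, first in $x_N$ and then in $\bar x$, gives
$$
B=B^0+\sum_{\delta\le r\le1}B^{r,\delta},\qquad
\|\partial_NB^0\|_\infty\le C,\qquad\|B^{r,\delta}\|_\infty\le C\delta^\gamma .
$$
Here $r$ and $\delta$ are dyadic, the Fourier transform of $B^{r,\delta}$ is
supported in (\ref{spec}), and $B^{r,r}$ collects all frequencies
$|\bar\xi|\le1/r$. By Bernstein's inequality,
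$\|(U_{-\tau}-I)B^{r,\delta}\|_\infty\le C\delta^\gamma\min\{1,\tau/r\}$. Lemma
\ref{count} with $h=\max\{r,\tau\}$ yields
$$
\Eg_\tau(X)\le C\tau+C\sum_{\delta\le r\le1}\delta^{\gamma-\gamma'}
\min\{1,\tau/r\}\max\{r,\tau\}^\kappa\le C\tau^\kappa .
$$
Both $\kappa$ and $2\gamma$ exceed $1/2$, so Lemma \ref{doubling} applies.
\end{pf}

\section{Estimates for the eigenvalues via the atlas distance}\label{s6}

We now assume (\ref{hyp}) and one of the conditions (I), (II), (III) of the
Introduction. Decreasing $\gamma$, we may suppose that $\gamma<1/2$. Constants
depend only on $N,m,\At,\theta,L,\gamma$.

Let $\Omega\in C(\At)$ and fix a chart $V=V_j$ with $j\le s'$. Rotations preserve
(\ref{hyp}) up to constants, so we assume that $V=W\times(a,b)$. Extend $g=g_j$
from $\overline W$ and $A$ from $\overline V$ by composing with the nearest point
projections. Then $\Omega\cap V=\Ob_0\cap V$. Let $V'=V_{\rho/2}$, and let
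$\chi\in C_c^\infty(V_{\rho/4})$ be equal to $1$ on $V'$. A field indexed by
$|\alpha|=m$ is called a top order field. We identify it with a field indexed by
$|\alpha|\le m$ whose other components vanish. Let $\mathbb A$ act as $A$ on the
top order components and as the identity on the others.

The following lemma covers both cases (D) and (N). It does not use the
ellipticity of $A$.

\begin{lem}\label{loc}
Let $u$ be a function and let $\Phi,\Phi'$ be top order fields, with $Ju$,
$\Phi$, $\Phi'$, $\partial_N\Phi$, $\partial_N\Phi'$ of norm at most $C$ in
$L^2(\Omega\cap V_{\rho/4})$. Suppose that $\sigma=A(\nabla^mu+\Phi)+\Phi'$
satisfies $\int_{\Ob_0}\sigma\cdot\nabla^m(\chi v)=0$ for all
$v\in\mathcal V_0$. Then there are $F,F'$ as in Section \ref{s3} such that
$$
\zeta=\mathbb A(J(\chi u)+F)+F'
$$
equals $\sigma$ on $\Omega\cap V'$ and satisfies $\int_{\Ob_0}\zeta\cdot Jv=0$
for all $v\in\mathcal V_0$.
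\end{lem}

\begin{pf}
On $\Ob_0$ write
$\sigma\cdot\nabla^m(\chi v)=\chi\sigma\cdot\nabla^mv
+\sum_{|\alpha|<m}f_\alpha\cdot D^\alpha v$. Extend $f_\alpha$ by zero and put
$\tilde f_\alpha=\int_0^\infty e^{-t}U_tf_\alpha\,dt$. Then
$f_\alpha=\tilde f_\alpha-\partial_N\tilde f_\alpha$. Both $f_\alpha$ and
$\tilde f_\alpha$ vanish outside $\Ob_0$ and, since $g\le b-\rho$, on $V'$.
Integration by parts on vertical lines gives
$$
\sum_\alpha\int_{\Ob_0}f_\alpha\cdot D^\alpha v
=\sum_\alpha\int_{\Ob_0}\tilde f_\alpha\cdot(D^\alpha v+\partial_ND^\alpha v)
=:\int_{\Ob_0}\tilde F\cdot Jv .
$$
On $\Ob_0$ set $F=\chi(\nabla^mu+\Phi)-J(\chi u)$ and $F'=\chi\Phi'+\tilde F$, so
that $\zeta=\chi\sigma+\tilde F$. The derivatives of $u$ of order $m$ cancel in
$F$. Hence $F$, $F'$ and their derivatives in $x_N$ are bounded in
$L^2(\Ob_0)$. Extend $F$ and $F'$ along each vertical line by even reflection at
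the graph of $g$.
\end{pf}

Let $\|f\|_{L^2(\Omega)}\le1$ and $u=R_\Omega f$. By (\ref{known}),
$\|Ju\|\le C$. In $V$ define
$$
\phi_0=1_\Omega(f-u),\qquad
\phi_k(x)=\int_{x_N}^b\phi_{k-1}(\bar x,t)\,dt,\qquad
\sigma=1_\Omega A\nabla^mu-\Phi_0,
$$
where $\Phi_0$ has the single component $\phi_m$, of index $me_N$. Integrating by
parts in $x_N$, we see that $\int_\Omega\sigma\cdot\nabla^mv=0$ for every $v$ in
the form domain which vanishes outside a compact subset of $V$.

\begin{lem}\label{local}
Let $\tau>0$. In case (I) there is $u'\in W^{m,2}_0(\Ob_\tau)$ with
$\|J(u-u')\|_{L^2(V')}\le C\tau^{1/2}$. In cases (II) and (III) there is $z'$ in
the space $Z_\tau$ of type (N) with $\|\sigma-z'\|_{L^2(V')}\le C\tau^{1/2}$.
\end{lem}

\begin{pf}
In cases (I) and (III) apply Lemma \ref{loc} with $\Phi=0$ and $\Phi'=-\Phi_0$.
In case (I) the field $z=J(\chi u)$ solves (\ref{model}) with $s=t=0$ and
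$B=\mathbb A$, and we use Theorem \ref{modelD}. In case (III) the field
$z=1_{\Ob_0}\zeta$ is in $Z_0$. Moreover $\mathbb A^{-1}(z-F')-F$ equals
$J(\chi u)$ on $\Ob_0$, so it is orthogonal to $Z_0$. We use Theorem
\ref{modelN} with $B=\mathbb A^{-1}$.

We reduce case (II) to a Dirichlet problem for a second order system. Let
$\sigma_i$ be the component of $\sigma$ of index $(i,m-i)$. Then
$\sum_i\partial_1^i\partial_2^{m-i}\sigma_i=0$ in $V$. Starting from $\Psi_m=0$
and integrating downwards from the top of $V$, define distributions $\Psi_i$ by
\begin{equation}\label{curl}
\sigma_i=\partial_2\Psi_{i-1}-\partial_1\Psi_i,\qquad i=m,\dots,0 .
\end{equation}
They vanish above the graph of $g$ and are bounded in $W^{-m,2}(V)$. Since
$\partial_2^{m+1}\Psi_{-1}=\sum_i\partial_1^i\partial_2^{m-i}\sigma_i=0$, we have
$\Psi_{-1}=0$. Thus (\ref{curl}) reads $\sigma=\mathcal C\nabla\Psi$, where
$\Psi=(\Psi_0,\dots,\Psi_{m-1})$ and $\mathcal C$ is a constant surjective
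matrix.

The symbol of $\mathcal C\nabla$ multiplies the polynomial $\sum\Psi_iX^i$ by
$\xi_2X-\xi_1$, so it is injective for $\xi\ne0$. Hence
$\|\nabla w\|\le C\|\mathcal C\nabla w\|$ on $W^{1,2}(\R^2)^m$, and by interior
elliptic regularity $\Psi$ is bounded in $W^{1,2}(V_{\rho/4})^m$. Translating
downwards shows that $\chi\Psi\in W^{1,2}_0(\Ob_0)^m$.

For any open set $G$, $w\in W^{1,2}_0(G)^m$ and $v\in W^{m,2}(G)$ we have
\begin{equation}\label{perp}
\int_G\mathcal C\nabla w\cdot\nabla^mv=0,
\end{equation}
as one checks for test functions $w$. Let $\hat A=\mathcal C^TA^{-1}\mathcal C$,
and write $\Phi_0=\mathcal C\hat\Phi$ by means of a constant right inverse of
$\mathcal C$. Then $\hat A(\nabla\Psi+\hat\Phi)=\mathcal C^T\nabla^mu$ on
$\Omega\cap V$. By (\ref{perp}), Lemma \ref{loc} applies to
$\Psi,\hat A,\hat\Phi$ in case (D), with $(m,q)$ replaced by $(1,m)$. The
corresponding matrix $B$ is coercive on $JW^{1,2}(\R^2)^m$. So Theorem
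\ref{modelD} gives $\Psi'\in W^{1,2}_0(\Ob_\tau)^m$ within $C\tau^{1/2}$ of
$\chi\Psi$. By (\ref{perp}) we may take $z'=\mathcal C\nabla\Psi'$.
\end{pf}

\begin{thm}\label{main}
Let $N\ge2$, $m\ge1$, let $\At$ be an atlas in $\R^N$, and let $A$ be symmetric
and satisfy (\ref{hyp}) with $0<\gamma\le1$. For Neumann boundary conditions with
$N\ge3$, assume also that $\gamma>(N-1)/(2N)$. Then there is $c>0$, depending
only on $N,m,\At,\theta,L,\gamma$, such that the Dirichlet, respectively Neumann,
eigenvalues of (\ref{op}) satisfy (\ref{new}) for all $n\in\mathbb N$ and all
$\Omega_1,\Omega_2\in C(\At)$.
\end{thm}

\begin{pf}
Halving $\rho$ does not change $d_\At$ and ensures that
$\Omega_1\cap\Omega_2\in C(\At)$. It therefore suffices to compare two sets
$\Omega'\subset\Omega$ with $d_\At(\Omega,\Omega')=\tau>0$. In every boundary
chart $\Ob_\tau\cap V\subset\Omega'$. Choose
$\psi_j\in C_c^\infty((V_j)_{\rho/2})$ with sum $1$ on $\bigcup_j(V_j)_\rho$. Let
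$f,u$ be as above, and write $\mathfrak a_E(v,w)=Q_E(v,w)+\int_Evw$ and
$\mathfrak a_E(v)=\mathfrak a_E(v,v)$.

{\it Dirichlet boundary conditions.} Let $u'_j$ be given by Lemma \ref{local} for
$j\le s'$, and let $u'_j=u$ for $j>s'$. Then $\sum\psi_ju'_j$ belongs to
$W^{m,2}_0(\Omega')$ and is within $C\tau^{1/2}$ of $u$. The function
$R_{\Omega'}f$, extended by zero, is the $\mathfrak a_\Omega$-orthogonal
projection of $u$ onto this space. Hence
$$
0\le\langle(R_\Omega-R_{\Omega'})f,f\rangle
=\mathfrak a_\Omega(u-R_{\Omega'}f)\le C\tau,
$$
and (\ref{new}) follows from the min-max principle.

{\it Neumann boundary conditions.} Let $E=\Omega\setminus\Omega'$. The Sobolev
inequality on vertical segments gives
\begin{equation}\label{thin}
\|w\|^2_{L^2(E)}\le C\tau\|w\|^2_{W^{1,2}(\Omega)} .
\end{equation}
In a boundary chart we also have
\begin{equation}\label{small}
|\phi_k(x)|\le C\tau^{1/2}\|\phi_0(\bar x,\cdot)\|_{L^2(a,b)}\qquad
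\mbox{if }x_N\ge g(\bar x)-\tau,\ \ 1\le k\le m .
\end{equation}
Since $z'=0$ on $E\cap V$, Lemma \ref{local}, (\ref{thin}) and (\ref{small}) show
that $\mathfrak a_E(u)\le C\tau$.

Let $v\in W^{m,2}(\Omega')$ have norm $1$, and let $w=\psi_jv$ with $j\le s'$. As
$\int z'\cdot Jw=0$,
$$
\mathfrak a_{\Omega'}(u,w)-\int_{\Omega'}fw
=\int_{\Omega'}(\sigma-z')\cdot Jw+\int_{\Omega'}(\phi_m\partial_N^mw-\phi_0w).
$$
The first term on the right is $O(\tau^{1/2})$. The second equals
$\sum_{k=1}^m\int_W\phi_k\partial_N^{k-1}w\,d\bar x$, with the integrands
evaluated on the graph describing $\Omega'$. It is $O(\tau^{1/2})$ by
(\ref{small}) and the Sobolev inequality on vertical segments. For $j>s'$ the
left-hand side is zero. Summing over $j$ and using (\ref{known}), we get
$\mathfrak a_{\Omega'}(u-R_{\Omega'}f)\le C\tau$. If $f=0$ on $E$, it follows
that
$$
0\le\langle R_{\Omega'}f,f\rangle-\langle R_\Omega f,f\rangle
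=\mathfrak a_{\Omega'}(u-R_{\Omega'}f)+\mathfrak a_E(u)\le C\tau .
$$
Thus $\|R_{\Omega'}-1_{\Omega'}R_\Omega1_{\Omega'}\|\le C\tau$. The operator
$1_{\Omega'}R_\Omega1_{\Omega'}$ has the same non-zero eigenvalues as
$R_\Omega-R_\Omega^{1/2}1_ER_\Omega^{1/2}$, which is within $C\tau$ of $R_\Omega$
by (\ref{thin}). The min-max principle again gives (\ref{new}).
\end{pf}

Let $\omega$ be continuous and non-decreasing on $[0,\infty)$, with $\omega(0)=0$
and $\inf_{0<t\le1}\omega(t)/t>0$. Let $C^{\omega(\cdot)}_M(\At)$ consist of the
sets in $C(\At)$ with $|g_j(\bar x)-g_j(\bar y)|\le M\omega(|\bar x-\bar y|)$.
The lower Hausdorff-Pompeiu deviation of $E$ and $E'$ is
$$
d_{\mathcal{HP}}(E,E')
=\min\Bigl\{\sup_{x\in E}\dist(x,E'),\ \sup_{x\in E'}\dist(x,E)\Bigr\}.
$$

\begin{corol}\label{haus}
Under the assumptions of Theorem \ref{main}, for each $n$ there is $c_n$ such
that for all $\Omega_1,\Omega_2\in C^{\omega(\cdot)}_M(\At)$
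$$
|\lambda_n[\Omega_1]-\lambda_n[\Omega_2]|
\le c_n\,\omega(d_{\mathcal{HP}}(\partial\Omega_1,\partial\Omega_2)).
$$
\end{corol}

\begin{pf}
Let $\tilde\At$ be the atlas with parameter $\rho/2$ and cuboids
$(V_j)_{\rho/2}$. By \cite[Lemma 7.14]{bl},
$d_{\tilde\At}(\Omega_1,\Omega_2)
\le C\omega(d_{\mathcal{HP}}(\partial\Omega_1,\partial\Omega_2))$. Apply Theorem
\ref{main} to $\tilde\At$ and use (\ref{known}).
\end{pf}

\section{Sharpness of the exponent}\label{s7}

In this section $m\ge2$, $N\ge3$ and $d=N-1$. Let $K=2^k\ge4$, and let
$(\epsilon_{ji})$ be a $K\times K$ matrix with entries $\pm1$, orthogonal rows,
and last row $(1,\dots,1)$. Each other row has $K/2$ entries of each sign. We
shall construct a thin column whose cross-section has $K$ arms. A small mechanism
at the centre imposes on the arms one linear constraint for each row $j<K$, and
these constraints are released one at a time as the height increases. Constants
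which may depend on $K$ are denoted by $C_K$. We call a set {\it simple} if it is
a finite union of bounded convex open sets.

\begin{lem}\label{mech}
Let $p_1,\dots,p_K$ be distinct points of $\{1\}\times(-1,1)$. For all small
$\varkappa>0$ there are simple subsets $M_0\supset M_1\supset\dots\supset M_K$ of
$(-1,1)^2$ of equal measure, containing disjoint half-discs $E_i$ centred at
$p_i$, such that $M_0$ is connected and for $1\le j<K$:
\begin{itemize}
\item[(i)] $\bigl|\sum_i\epsilon_{ji}|E_i|^{-1}\int_{E_i}\partial_1^{m-1}v\bigr|
\le C_K\|\nabla^mv\|$ for all $v\in W^{m,2}(M_j)$;
\item[(ii)] there is $w_j\in W^{m,2}(M_{j+1})$, equal to
$\epsilon_{ji}x_1^{m-1}$ on each $E_i$, with $\|Jw_j\|\le C_K$ and
$\|\nabla^mw_j\|^2\le C_K/|\log\varkappa|$.
\end{itemize}
Here $M_0$, $E_i$ and $C_K$ do not depend on $\varkappa$.
\end{lem}

\begin{pf}
{\it Step 1.} Consider a finite multigraph whose edges are labelled by distinct
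points of $(-1,1)^2$, called pins. A {\it state} assigns to each vertex a
polynomial in $(x_1,x_2)$ of degree less than $m$, in such a way that the two
polynomials at the ends of an edge have the same derivatives of order at most
$m-2$ at its pin.

Let $q_l=(x_1+lx_2)^{m-1}$ for $0\le l\le m$. Any $m$ of these form a basis of
the homogeneous polynomials of degree $m-1$. Two parallel edges with pins on the
line $x_1+lx_2=0$ will be called an $l$-hinge. Across such a hinge, the
difference of the polynomials must be homogeneous of degree $m-1$ about both
pins. This means exactly that it is a multiple of $q_l$. A $0$-hinge in parallel
with a $1$-hinge forces equality, and we call it a {\it wire}. A path of hinges
with $l=2,\dots,m$ requires exactly that the difference between its ends lie in
$\mathcal X={\rm span}\{q_2,\dots,q_m\}$. There is a unique $c$ with
$q_0-cq_1\in\mathcal X$, and $c\ne0$.

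Take five vertices, and denote them and their polynomials by $P,S,P',Y,Y'$. Join
$PS$, $SP'$, $YY'$ by $0$-hinges, $PY$, $SY'$ by $1$-hinges, and $YS$, $Y'P'$ by
paths as above. The two triangles $PSY$ and $SP'Y'$ require that
$$
S-P=aq_0,\quad Y-P=caq_1,\quad P'-S=a'q_0,\quad Y'-S=ca'q_1
$$
for some $a,a'$, and the hinge $YY'$ then requires $a=a'$. So this {\it midpoint
device} forces $P+P'=2S$, and it admits every such triple of multiples of $q_0$.
It is planar, with $P,S,P'$ on its outer face.

Place a vertex, with polynomial $P_i$, at each $p_i$. For each $j<K$, use two
binary trees of midpoint devices, connected by wires, to form the means of the
$P_i$ over $\{i:\epsilon_{ji}=1\}$ and over $\{i:\epsilon_{ji}=-1\}$. Join the
two roots by a path of two wires, one of which we call the $j$-th {\it lock}.

Draw the devices and the locks in disjoint small discs in the square, and draw
the other wires as polygonal arcs in general position. At a crossing, cut both
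wires, and end the four pieces at new vertices $P,P',\tilde P,\tilde P'$, in
cyclic order. Put a vertex $S$ in the middle, and put midpoint devices in three
of the four sectors so as to impose
$$
\tilde P'+P=P+P'=P'+\tilde P=2S .
$$
This forces $\tilde P=P$ and $\tilde P'=P'$, and it admits arbitrary multiples
$P,P'$ of $q_0$. Removing all crossings in this way, we obtain a connected plane
multigraph $\mathcal G_1$.

Let $\mathcal G_j$ be obtained from $\mathcal G_1$ by deleting the locks
$1,\dots,j-1$. Every state of $\mathcal G_j$, $j<K$, satisfies
$\sum_i\epsilon_{ji}P_i=0$. Since the rows are orthogonal, $\mathcal G_{j+1}$ has
a state with $P_i=\epsilon_{ji}q_0$.

{\it Step 2.} Thicken each vertex of $\mathcal G_1$, together with its
half-edges, to an open polygon in the square. We do this so that the polygons are
disjoint and their boundaries meet only in short arcs, one across each edge. A
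piecewise linear homeomorphism of the square, equal to the identity near the
boundary, moves the midpoints of these arcs to the corresponding pins. We replace
the polygons by their images.

Let $M_j$ be the union of all the polygons and of the discs of radius $\varkappa$
about the pins of $\mathcal G_j$. Let $M_0$ be defined as $M_1$, but with a fixed
small radius $\varkappa_0\ge\varkappa$. These sets are simple and have equal
measure. Let $E_i$ be a small half-disc in the polygon at $p_i$.

Let $v\in W^{m,2}(M_j)$. On each polygon, $v$ is within $C_K\|\nabla^mv\|$ of a
polynomial of degree less than $m$, in $W^{m,2}$ and hence in $C^{m-2}$. As $v$
is of class $C^{m-2}$ near the pins of $\mathcal G_j$, these polynomials satisfy
the linear equations defining a state up to errors $C_K\|\nabla^mv\|$. The
functional $\sum_i\epsilon_{ji}\partial_1^{m-1}P_i$ vanishes on states, so it is
a linear combination of those equations. This proves (i).

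For (ii), start from the state of $\mathcal G_{j+1}$ found above. At a pin $y$ of
$\mathcal G_{j+1}$ between polynomials $P$ and $P'$, replace $P$ on its polygon
by
$$
P+\psi\Bigl(\frac{\log|x-y|}{\log\varkappa}\Bigr)(P'-P),
$$
where $\psi$ is smooth, $\psi=0$ on $(-\infty,1/2]$ and $\psi=1$ on
$[1,\infty)$. The resulting function is in $W^{m,2}(M_{j+1})$. Since $P'-P$ is
homogeneous of degree $m-1$ about $y$, its derivatives of order less than $m$ are
bounded by $C_K$. Those of order $m$ are supported in the annuli
$\varkappa\le|x-y|\le\varkappa^{1/2}$, where they are bounded by
$C_K(|x-y||\log\varkappa|)^{-1}$. This gives (ii).
\end{pf}

\begin{lem}\label{cross}
There are simple subsets $\Sigma_0\supset\dots\supset\Sigma_K$ of $(-4,4)^d$ of
equal measure, which can be taken arbitrarily small, and functions
$b_j\in C_c^\infty((-4,4)^d)$, $v_j\in W^{m,2}(\Sigma_{j+1})$, $1\le j<K$, with
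the following properties. Norms and scalar products refer to the normalized
measure on $\Sigma_0$, and $C$ depends only on $N$ and $m$.
\begin{itemize}
\item[(a)] $\|v-\langle v,1\rangle\|\le C\|\nabla v\|$ for all
$v\in W^{1,2}(\Sigma_0)$.
\item[(b)] $|b_j|\le2$, $|\nabla b_j|\le CK^{1/d}$, and
$|\langle b_j,\partial_1^{m-1}v\rangle|\le C\|\nabla^mv\|$ for all
$v\in W^{m,2}(\Sigma_j)$.
\item[(c)] $\|Jv_j\|\le C$, $\|\nabla^mv_j\|\le1/K$ and
$\langle b_j,\partial_1^{m-1}v_j\rangle\ge1/2$.
\end{itemize}
\end{lem}

\begin{pf}
In this proof norms refer to Lebesgue measure. Choose points
$y_1,\dots,y_K$ in $(2,3)\times(-1,1)^{d-1}$, at mutual distances at least
$cK^{-1/d}$, such that the points $p_i=(1,y_{i2}/y_{i1})$ are distinct. Apply
Lemma \ref{mech}. For small $\delta>0$, the {\it hub} of $\Sigma_j$ is the set
$\delta(M_j\times(-1,1)^{d-2})$.

Fix a small $\varrho=\varrho(K)>0$, and let $\nu=(\varrho\delta)^{d-1}$. Divide
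the segment from $\delta(1-2\varrho)y_i/y_{i1}$ to $y_i$ into equal parts of
length between $\varrho\delta/2$ and $\varrho\delta$. Take the balls of radius
$\varrho\delta$ about the endpoints of these parts. Their union has measure at
most $C_1\nu$, with $C_1=C_1(d)$. The {\it arm} $T_i$ is the union of these balls
and of the ball of measure $\mu=2C_1\nu$ about $y_i$. For small $\varrho$ and
$\delta$ the arms are disjoint. Moreover, $T_i$ meets $(-\delta,\delta)^d$ only
in $\delta(E_i\times(-1,1)^{d-2})$, and its first ball lies in this set. Let
$\Sigma_j$ be the union of its hub and all the arms. The hub has measure
$o(\nu)$ as $\delta\to0$, so $K\mu\le|\Sigma_0|\le2K\mu$.

For a function $f$, let $f_i$ be its mean on the first ball of $T_i$. The means
on two consecutive small balls differ by at most $C(\varrho\delta)^{1-d/2}$ times
the norm of $\nabla f$ on their union. There are at most $C/(\varrho\delta)$ such
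balls, with bounded overlap. Hence all their means are within
$C\nu^{-1/2}\|\nabla f\|_{L^2(T_i)}$ of $f_i$. The same holds for the large ball:
it is reached through concentric balls of doubling radii $r\ge\varrho\delta$, and
$\sum r^{1-d/2}\le\nu^{-1/2}\sum r^{1/2}\le C\nu^{-1/2}$. The Poincar\'e
inequality on each ball now gives
\begin{equation}\label{arm}
\|f-f_i\|_{L^2(T_i)}\le C\|\nabla f\|_{L^2(T_i)} .
\end{equation}
The hub of $\Sigma_0$ has Poincar\'e constant $C_K\delta$. So each $f_i$ differs
from the mean of $f$ on this hub by at most $C_K\delta^{1-d/2}\|\nabla f\|$.
Since $\delta^{1-d/2}=o(\nu^{-1/2})$, this and (\ref{arm}) prove (a) for small
$\delta$.

Take smooth functions $0\le\chi_i\le1$, equal to $1$ near $y_i$, with disjoint
supports away from the hub and with $|\nabla\chi_i|\le CK^{1/d}$. For small
$\delta$ the matrix $(\mu^{-1}\int_{T_i}\chi_{i'})$ is the identity plus a
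non-negative matrix with row sums at most $1/2$. Hence some combination $b_j$ of
the $\chi_{i'}$, with coefficients in $[-2,2]$, satisfies
$\int_{T_i}b_j=\mu\epsilon_{ji}$ for all $i$.

Let $v\in W^{m,2}(\Sigma_j)$ and $f=\partial_1^{m-1}v$. Apply Lemma
\ref{mech}(i) on the two-dimensional slices of the hub, and the Poincar\'e
inequality on $\delta(E_i\times(-1,1)^{d-2})$. This gives
$|\sum_i\epsilon_{ji}f_i|\le C_K\delta^{1-d/2}\|\nabla^mv\|$. By (\ref{arm}), for
small $\delta$,
$$
\Bigl|\int_{\Sigma_j}b_jf\Bigr|
\le\mu\Bigl|\sum_i\epsilon_{ji}f_i\Bigr|+C|\Sigma_0|^{1/2}\|\nabla f\|
\le C|\Sigma_0|^{1/2}\|\nabla^mv\|,
$$
which is (b).

Finally, let $v_j=\epsilon_{ji}x_1^{m-1}$ on $T_i$ and
$v_j=\delta^{m-1}w_j(x_1/\delta,x_2/\delta)$ on the hub. Then
$\int b_j\partial_1^{m-1}v_j=(m-1)!K\mu$. We obtain (c) by choosing first
$\delta$ and then $\varkappa$ small.
\end{pf}

\begin{thm}\label{sharp}
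Let $m\ge2$ and $N\ge3$. There are an atlas $\At$ in $\R^N$, an index $n$, a
symmetric uniformly elliptic matrix $A$ of class $C^{0,\gamma}(\R^N)$ for every
$\gamma<(N-1)/(2N)$, and sets $\Omega_1^k,\Omega_2^k\in C(\At)$, such that as
$k\to\infty$ the Neumann eigenvalues satisfy
$$
d_\At(\Omega_1^k,\Omega_2^k)\to0,\qquad
\frac{\lambda_n[\Omega_1^k]-\lambda_n[\Omega_2^k]}
{d_\At(\Omega_1^k,\Omega_2^k)}\to\infty .
$$
\end{thm}

\begin{pf}
{\it Step 1: the construction.} Write $t=x_N$. Let $\lambda_*$ be the minimum of
$\int_0^1|\phi^{(m)}|^2$ under the conditions $\int_0^1\phi^2=1$ and
$\phi(0)=\dots=\phi^{(m-1)}(0)=0$, and let $\phi$ be a minimizer. The Green
operator of this problem is $\mathcal I^m\mathcal I^{*m}$, where
$\mathcal If(t)=\int_0^tf$, and its kernel is positive. Hence $\lambda_*$ is a
simple eigenvalue, and we may take $\phi>0$ on $(0,1]$. The function
$\phi^{(m)}=\lambda_*\mathcal I^{*m}\phi$ is then smooth on $[0,1]$ and positive
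on $[0,1)$.

Let $\mathcal P$ be the space of polynomials on $\R^N$ of degree less than $m$,
and let $n=1+\dim\mathcal P$. Let $\Pi=(-a,a)^d\times(-a,0)$, with $a$ so small
that
\begin{equation}\label{base}
4\lambda_*\|u\|^2_{L^2(\Pi)}\le\|\nabla^mu\|^2_{L^2(\Pi)}\qquad
\mbox{if }u\perp\mathcal P\mbox{ in }L^2(\Pi).
\end{equation}
Let $\vartheta\in(0,1)$, to be fixed later. The constants $c,C$ below do not
depend on $\vartheta$ or $k$. For large $k$ set
$$
h=\frac1{2K},\qquad r=\vartheta h,\qquad\eta=(kh)^{1/2},\qquad
t_j=\frac12+jh,\qquad y=\frac{\bar x-20he_1}r .
$$
Fix a non-zero $\zeta\in C_c^\infty(0,1)$ and define
$$
b^k(x)=\eta\sum_{j=1}^{K-1}b_j(y)\,\zeta'\Bigl(\frac{t-t_{j-1}}h\Bigr).
$$
By Lemma \ref{cross}(b), $|b^k|\le C\eta$ and
$|\nabla b^k|\le C\vartheta^{-1}\eta h^{-N/(N-1)}$. Hence
$$
\|b^k\|_{C^{0,\gamma}}\le C\vartheta^{-1}k^{1/2}h^{1/2-\gamma N/(N-1)},
$$
which is summable in $k$ for $\gamma<\gamma_N$. Put $b=\sum_{k\ge k_0}b^k$, with
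$k_0$ so large that $|b|\le1/2$, and define $A$ by
$$
A\nabla^mu\cdot\nabla^mu
=|\nabla^mu|^2+2b\,\partial_t^mu\;\partial_t\partial_1^{m-1}u .
$$
This matrix is uniformly elliptic and has the required regularity.

Let $\Sigma'_j=\{\bar x:y\in\Sigma_j\}$ and
$$
G_1=\Pi\cup\bigcup_{j=0}^K\bigl(\Sigma'_j\times(-a,t_j)\bigr).
$$
Define $G_2$ in the same way, with $t_j$ replaced by $t_{j-1}$ for $1\le j<K$. Up
to null sets, both consist of $\Pi$ and the column $S=\Sigma'_0\times(0,1)$. For
$0<t<1/2$ their cross-section is $\Sigma'_0$. For $t_{j-1}<t<t_j$ and
$1\le j<K$, it is $\Sigma'_j$ in $G_1$ and $\Sigma'_{j+1}$ in $G_2$. The strips
$16h<x_1<24h$ are disjoint for different $k$, so $b=b^k$ on $S$. Also $b=0$ on
$\Pi$. The sets $G_i$ are connected and simple, and therefore
$$
\lambda_n[G_i]=\inf_{u\in W^{m,2}(G_i)\setminus\mathcal P}\
\frac{Q_{G_i}(u,u)}{\min_{P\in\mathcal P}\|u-P\|^2}.
$$

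{\it Step 2: an upper bound for $\lambda_n[G_2]$.} Let
$$
w=hr^{m-1}\sum_{j=1}^{K-1}v_j(y)\,\zeta\Bigl(\frac{t-t_{j-1}}h\Bigr).
$$
For $0<\epsilon<1$, let $u=\phi-\epsilon\eta w$ on $S$ and $u=0$ on $\Pi$. Then
$u\in W^{m,2}(G_2)$. For $i<m$, a derivative of $w$ of order $i$ in $\bar x$ and
$m-i$ in $t$ has norm at most $C\vartheta^{m-1-i}|S|^{1/2}$. For $i=m$ the bound
is $C(\vartheta K)^{-1}|S|^{1/2}$. Thus $\|Jw\|^2\le C|S|$ for large $k$. By the
equation for $\phi$ and Lemma \ref{cross}(c),
$$
\int_S(\phi^{(m)}\partial_t^mw-\lambda_*\phi w)=0,\qquad
\int_Sb\,\phi^{(m)}\partial_t\partial_1^{m-1}w\ge c\eta|S| .
$$
Hence $Q_{G_2}(u,u)-\lambda_*\|u\|^2\le(C\epsilon^2-2c\epsilon)\eta^2|S|$. We fix
$\epsilon$ so that the factor in brackets is negative. Now $\|u\|^2\le C|S|$ and
$|S|\le Ch$. Since $\|P\|_{L^2(S)}^2\le C|S|\|P\|^2_{L^2(\Pi)}$ on $\mathcal P$,
we have $\min_P\|u-P\|^2\ge(1-Ch)\|u\|^2$. We conclude that
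\begin{equation}\label{upper}
\lambda_n[G_2]\le\lambda_*-c\eta^2+Ch .
\end{equation}

{\it Step 3: a lower bound for $\lambda_n[G_1]$.} Let $u\in W^{m,2}(G_1)$.
Subtracting a polynomial, we assume that $u\perp\mathcal P$ in $L^2(\Pi)$. Put
$Z=\|\nabla^mu\|_{L^2(\Pi)}$. For some $p>2$, the traces of $D^\alpha u$,
$|\alpha|<m$, on the top of $\Pi$ have $L^p$ norms at most $CZ$. We take
$|\Sigma_0|$ so small that their norms in $L^2(\Sigma'_0)$ are at most $hZ$.
Unmarked norms below are taken over $S$.

Let $T$ be the Taylor polynomial of $u$ in $t$ at $t=0$, of degree $m-1$. Then
$\|T\|\le ChZ$. Write
$$
u-T=f(\bar x)\phi(t)+v,\qquad\int_0^1v(\bar x,t)\phi(t)\,dt=0,
$$
and set $X=\|\partial_t^mv\|$ and $Y^2=\|\nabla^mu\|^2-\|\partial_t^mu\|^2$.
Since $\lambda_*$ is simple,
$$
\|\partial_t^mu\|^2\ge\lambda_*\|u-T\|^2+cX^2 .
$$
Integrating $\partial_t^{m-1}\nabla_{\bar x}u$ from $t=0$ gives
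$\|\nabla_{\bar x}u\|\le C(Y+Z)$. Let $\bar f$ be the mean of $f$. Applying Lemma
\ref{cross}(a) to $u(\cdot,t)$ for $0<t<1/2$, and using $\|v\|\le CX$, we get
$\|f-\bar f\|\le C(X+Y+Z)$. Therefore
$$
\|\partial_t^mu-\bar f\phi^{(m)}\|\le C(X+Y+Z),\qquad
|\bar f|\,|S|^{1/2}\le\|u-T\| .
$$
In the $j$-th layer of $G_1$ we can apply Lemma \ref{cross}(b). After scaling it
gives
$$
\Bigl|\int_Sb\,\phi^{(m)}\partial_t\partial_1^{m-1}u\Bigr|
=\Bigl|\int_S\partial_t(b\,\phi^{(m)})\,\partial_1^{m-1}u\Bigr|
\le C\frac\eta h\,r\,|S|^{1/2}Y=C\vartheta\eta|S|^{1/2}Y .
$$
Combining these inequalities, we find for large $k$
\begin{align*}
Q_{G_1}(u,u)&\ge\lambda_*\|u-T\|^2+cX^2+Y^2+Z^2\\
&\qquad-C\vartheta\eta\|u-T\|Y-C\eta Y(X+Y+Z)\\
&\ge(\lambda_*-C\vartheta^2\eta^2)\|u-T\|^2+Z^2/2 .
\end{align*}
By (\ref{base}),
$\|u\|^2_{L^2(G_1)}\le(1+h)\|u-T\|^2+(Ch+(4\lambda_*)^{-1})Z^2$. Hence
$$
\lambda_n[G_1]\ge\lambda_*-C\vartheta^2\eta^2-Ch .
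$$
We now fix $\vartheta$ small. Since $\eta^2=kh$, comparison with (\ref{upper})
gives, for large $k$,
\begin{equation}\label{gap}
\lambda_n[G_1]-\lambda_n[G_2]\ge ckh .
\end{equation}

{\it Step 4: passage to continuous boundaries.} We can write
$G_i=\Pi\cup\bigcup_l(C_l\times(-a,\tau_{il}))$, with finitely many convex open
sets $C_l$ and $|\tau_{1l}-\tau_{2l}|\le h$. For $\varepsilon>0$ let
$$
g_i^\varepsilon(\bar x)
=\max_l\min\{\tau_{il},\ \varepsilon^{-1}\dist(\bar x,\R^d\setminus C_l)\},
$$
$$
G_i^\varepsilon=\{x:\ \bar x\in(-a,a)^d,\ -a<t<g_i^\varepsilon(\bar x)\}.
$$
The functions $g_i^\varepsilon$ are continuous, take values in $[0,1]$, vanish
outside $(-a/4,a/4)^d$ for large $k$, and differ from each other by at most $h$.
Let $\At$ consist of the chart $(-a/2,a/2)^d\times(-a/2,2)$ and of charts for the
rest of $\Pi$ which avoid $[-a/4,a/4]^d\times[0,1]$, with a small $\rho$. This
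atlas does not depend on $k$ or $\varepsilon$. We have
$G_i^\varepsilon\in C(\At)$ and $d_\At(G_1^\varepsilon,G_2^\varepsilon)\le h$.

As $\varepsilon\to0$, the sets $G_i^\varepsilon$ increase to $G_i$. Restricting
test functions gives $\limsup\lambda_n[G_i^\varepsilon]\le\lambda_n[G_i]$. Each
$G_i^\varepsilon$ is a union of a fixed number of bounded convex sets, each
containing a fixed ball. So the normalized $n$-th eigenfunctions are bounded in
$W^{m,2}$ and in some $L^p$ with $p>2$, uniformly in $\varepsilon$. Extended by
zero, they converge along a subsequence in $L^2(G_i)$ and weakly in
$W^{m,2}_{\rm loc}(G_i)$. The limit has norm $1$ and is orthogonal to
$\mathcal P$. By lower semicontinuity it lies in $W^{m,2}(G_i)$, and
$\lambda_n[G_i]\le\liminf\lambda_n[G_i^\varepsilon]$.

In view of (\ref{gap}), the sets $\Omega_i^k=G_i^\varepsilon$ with sufficiently
small $\varepsilon=\varepsilon(k)$ have the required properties.
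\end{pf}

\end{document}
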